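\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,enumerate}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Theta lifts for $\SL_2(\R)\times F_{4,1}$]{All theta lifts for the dual pair $\SL_2(\R)\times F_{4,1}$ \\ and Howe duality for its complexification}
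\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the dual pair $\SL_2(\R)\times F_{4,1}$ we compute the big theta lift and all higher theta lifts of every irreducible module, and we determine the smooth and the unitary correspondences. We also determine the correspondence for $\PGL_2(\C)\times F_4(\C)$, where Howe duality fails for exactly one representation.
\end{abstract}

\maketitle

\section{Introduction}

Write $J$ for the space of hermitian $3\times 3$ matrices over the real division octonions, and $G(J)$ for the simply connected group of type $E_7$ and real rank $3$ attached to it. Any invertible element of $J$ is the unit of a Jordan product, and the automorphism group $G$ of that product belongs to a dual pair
\[
\SL_2(\R)\times G\subset G(J).
\]
Let $\Pi$ be the Harish-Chandra module of the holomorphic minimal representation of $G(J)$. If the unit is the identity matrix, then $G$ is the compact $F_4$, and Gross and Savin \cite{GrS} showed that
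\[
\Pi=\bigoplus_{n\geq 0}\delta(2n+12)\otimes E_n,
\]
where $\delta(k)$ has lowest weight $k$ and $E_n$ has highest weight $n\varpi_4$.

From now on the unit is $\mathrm{diag}(-1,-1,1)$. Then $G=F_{4,1}$ has real rank one and maximal compact subgroup $K=\Spin(9)$. Let $\fs$, $\fg$, $\fe$ be the complexified Lie algebras of $\SL_2(\R)$, $G$, $G(J)$. An irreducible $(\fs,\SO(2))$-module $\sigma$ and an irreducible $(\fg,K)$-module $\pi$ have the lifts
\[
\Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{\fs},\qquad \Theta(\pi)=(\Pi\otimes\pi^\vee)_{\fg}.
\]
Savin \cite{S1} proved that they have finite length and, when non-zero, unique irreducible quotients. He also found the $K$-types of $\Theta(\sigma)$. His method, a ping-pong of types, adapts the ping-pong of periods of \cite{GaS}.

The first aim of this paper is to determine this correspondence completely. Theorem \ref{T:main} says which $\pi$ occur and gives every $\Theta(\sigma)$ and every $\Theta(\pi)$ up to isomorphism. It contains Savin's theorem. Theorem \ref{T:higher} computes the derived functors of $\Theta$ on all irreducible modules, including those with singular infinitesimal character. (For classical $p$-adic pairs such functors were introduced in \cite{APS}.) Every higher lift is zero or irreducible, and the correspondence of Gross and Savin reappears in the top degree: $\Theta_8(E_n)=\delta(2n+12)$. Theorem \ref{T:smooth} shows that the algebraic and the smooth correspondences coincide, as Bao and Sun \cite{BS} did for classical pairs. Theorem \ref{T:unitary} decomposes the unitary completion of $\Pi$. Frahm and Labriet \cite{FL} obtained such decompositions for the compact, split and complex forms of $F_4$, and asked about quotients of the smooth vectors.

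The second aim is the pair $\PGL_2(\C)\times F_4(\C)$ in $E_7(\C)$. The minimal representation of $E_7(\C)$ is the image of $U(\fe)$ in $\End(\Pi)$, so the real results have a bearing on it. Howe duality for the split pair $\PGL_2\times F_4$ is due to Karasiewicz and Savin \cite{KS} over $p$-adic fields and to Savin \cite{S2} over $\R$, in both cases with an exceptional fibre. Over $\C$ we know only of the direct integral in \cite{FL}. Theorem \ref{T:complex} treats all irreducible modules and gives the Langlands parameters of their lifts, apart from one exceptional fibre, which is the minimal representation of $E_6(\C)$. For the complex pair we find the irreducible quotients of the lifts, but not their full composition series.

The theorems are proved in Sections \ref{S:main} and \ref{S:complex}. Two computations that they need are postponed to Sections \ref{S:ext} and \ref{S:types}. The passage to the associated graded ring in the last section follows \cite{LS} and \cite{S2}, and the role of $E_6$ in the split real case was found in \cite{S2}.

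\section{Main results}\label{S:main}

We use the simple roots
\[
\alpha_1=\epsilon_2-\epsilon_3,\quad \alpha_2=\epsilon_3-\epsilon_4,\quad \alpha_3=\epsilon_4,\quad \alpha_4=\tfrac12(1,-1,-1,-1)
\]
of $\fg$, so that $\varpi_4=\epsilon_1$. In the Cartan decomposition $\fg=\fk\oplus\fp$, the weights of $\fp$ are $\frac12(\pm1,\pm1,\pm1,\pm1)$. Let $\tau(m,n)$ be the $K$-type of highest weight $\frac12(2m+n,n,n,n)$, and put
\[
\lambda_s=\tfrac12(s,5,3,1).
\]
Thus $\rho=\lambda_{11}$. In this section $\mathrm{Re}(s)\geq0$.

Fix a standard basis $(e,h,f)$ of $\fs$, with $h$ spanning $\mathfrak{so}(2)$, and put
\[
\Omega=(h+1)^2+4fe=(h-1)^2+4ef.
\]
A subscript $j$ on $\Pi$ denotes the weight space $h=j$. All weights of $\Pi$ are even, and we consider only modules with even weights. Let $P(k)=U(\fs)\otimes_{U(\mathfrak{so}(2))}(k)$ be the module freely generated by a vector of weight $k$. Its weight spaces are free of rank one over $\C[\Omega]$, with generators $e^i\otimes1$ and $f^i\otimes1$. Put
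\[
P_s=P(4)/(\Omega-s^2)P(4).
\]
This module is irreducible unless $s$ is an odd integer. In that case its constituents are $\delta(s+1)$, the conjugate $\bar\delta(s+1)$, and the finite-dimensional module $V_{s-1}$ of highest weight $s-1$. Every irreducible module is obtained in this way.

We need three facts about $\Pi$. The first two are in \cite[Section 3]{S1}, where the first is derived from \cite{Sh}. For the third see \cite{Li} and \cite[Section 2]{S1}.
\begin{enumerate}[(a)]
\item The centralizer of $K$ is $\SL_2\times\SL_2$, containing our $\SL_2$ diagonally, and
\[
\Pi=\bigoplus_{m,n\geq0}\delta(2m+n+8)\otimes\bar\delta(n+4)\otimes\tau(m,n)\cong\bigoplus_{m,n\geq0}P(2m+4)\otimes\tau(m,n).
\]
\item $\Pi_4$ is a quotient of $\cU=U(\fg)\otimes_{U(\fk)}\C$.
\item Each $z\in Z(\fg)$ acts on $\Pi$ as a polynomial $\gamma(\Omega)$, where $\gamma(s^2)$ is the value of $z$ at $\lambda_s$.
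\end{enumerate}
By (c), we can scale and shift the Casimir element of $\fg$ so that it equals $\Omega$ on $\Pi$. We denote it by $\Omega$ too.

We also need the structure of the spherical principal series $I(s)$ of $G$ with infinitesimal character $\lambda_s$. It is due to Kostant \cite{Ko} and Johnson \cite{Jo}.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item The space $\mathcal H\subset S(\fp)$ of harmonic polynomials contains each $\tau(m,n)$ once, in degree $2m+n$, and no other type. By symmetrization, $\cU=\C[\Omega]\otimes\mathcal H$. Moreover $I(s)=\cU/(\Omega-s^2)\cU$.
\item $I(s)$ is reducible exactly for $s=5,7,9,\ldots$. In these cases the types with $2m\geq s-3$ form an irreducible submodule $A_s$. Let $\pi_s$ be the irreducible quotient of $I(s)$. Then $I(s)/A_s=\pi_s$ for $s=5,7,9$. For $s=2N+11$, the module $I(s)/A_s$ has length two, and $\pi_s=E_N$ has the types with $m+n\leq N$.
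\end{enumerate}

The next lemma describes $\Pi$ as a $\fg$-module.

\begin{lemma}\label{L:weights}
If $j\leq4$ then $\Pi_j\cong\cU$. If $s\geq5$ is odd, there is an exact sequence
\[
0\longrightarrow\Pi_{s-1}\stackrel{e}{\longrightarrow}\Pi_{s+1}\longrightarrow A_s\longrightarrow0.
\]
\end{lemma}
\begin{proof}
On the multiplicity space of each $K$-type, the map $\cU\to\Pi_4$ is a surjection of free $\C[\Omega]$-modules of rank one. Hence it is bijective. Since $2m+4\geq4$, the map $f:\Pi_j\to\Pi_{j-2}$ is bijective for $j\leq4$.

By (a), $e$ and $f$ are injective on $\Pi$. On the $\tau(m,n)$-component, $e:\Pi_{s-1}\to\Pi_{s+1}$ is onto if $2m+4\leq s-1$. If $2m+4\geq s+1$, its image is that of $4ef=\Omega-s^2$. Now consider
\[
\iota=f^{(s-3)/2}:\Pi_{s+1}\longrightarrow\Pi_4=\cU.
\]
It carries $e\Pi_{s-1}$ into $(\Omega-s^2)\cU$, since $4fe=\Omega-s^2$ on $\Pi_{s-1}$. It is bijective on the components with $2m+4\geq s+1$. So it identifies $\Pi_{s+1}/e\Pi_{s-1}$ with $A_s\subset I(s)$.
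\end{proof}

\begin{thm}\label{T:main}
The irreducible quotients $\sigma\otimes\pi$ of $\Pi$, and the lifts of their factors, are as follows. In the last four rows $s$ is an odd integer.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
s&\sigma&\pi&\Theta(\sigma)&\Theta(\pi)\\ \hline
\text{not an odd integer}&P_s&I(s)&I(s)&P_s\\
1,3&\delta(s+1)&I(s)&I(s)&P_s\\
\geq5&\delta(s+1)&A_s&A_s&\delta(s+1)\\
5,7,9&V_{s-1}&\pi_s&\pi_s&P_s/\delta(s+1)\\
\geq11&V_{s-1}&E_{(s-11)/2}&I(s)/A_s&P_s
\end{array}
\]
Every other irreducible module, of either group, has zero lift.
\end{thm}
\begin{proof}
Let $\sigma$ be irreducible, with $\Omega=s^2$. As observed in \cite{S1}, (a) implies that $\Theta(\sigma)$ is the sum of those $\tau(m,n)$ for which $2m+4$ is a weight of $\sigma$. So $V_0$, $V_2$ and all $\bar\delta(k)$ lift to zero. For the other $\sigma$ we restrict the surjection $\Pi\to\sigma\otimes\Theta(\sigma)$ to a weight space. If $4$ is a weight of $\sigma$, then $\Theta(\sigma)$ is a quotient of $\Pi_4/(\Omega-s^2)\Pi_4=I(s)$, and its types tell us which one. Otherwise $\sigma=\delta(s+1)$ with $s\geq5$, and $\Theta(\sigma)$ is a non-zero quotient of $\Pi_{s+1}/e\Pi_{s-1}=A_s$. This gives all columns but the last.

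Let $\pi$ be irreducible. The weight $j$ space of $\Theta(\pi)$ has the dual $\Hom_{\fg}(\Pi_j,\pi)$. By Lemma \ref{L:weights}, $\Pi_j$ has a filtration with successive quotients $\cU,A_5,A_7,\ldots,A_{j-1}$. Hence $\Theta(\pi)=0$ unless $\pi$ is some $A_s$ or some $\pi_s$. If $\pi=A_s$, the weights of $\Theta(\pi)$ have multiplicity at most one and the lowest is $s+1$. Thus $\Theta(A_s)=\delta(s+1)$.

If $\pi=\pi_s$, then $\Theta(\pi)$ contains all weights $j\leq4$. Taking $K$-invariants in the surjection $\Pi\to\Theta(\pi)\otimes\pi$ shows that it is a quotient of $P_s$. The kernel has only weights $\geq6$. So $\Theta(\pi)=P_s$, unless $s\geq5$ is odd and $\Hom_{\fg}(\Pi_{s+1},\pi_s)=0$, in which case $\Theta(\pi)=P_s/\delta(s+1)$. It remains to decide when this space vanishes.

Suppose $s\geq11$. The types of $\pi_s$ have $2m\leq s-11$, those of $A_s$ have $2m\geq s-3$, and tensoring with $\fp$ changes $m$ by at most one. Therefore $\Hom_K(\fp\otimes A_s,\pi_s)=0$ and $\Ext^1(A_s,\pi_s)=0$. The non-zero map $\Pi_{s-1}\to\pi_s$ then extends to $\Pi_{s+1}$.

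Suppose $s=5,7,9$, and put $m=(s-3)/2$. We regard $\Pi_{s+1}$ as a submodule of $\cU$ by means of $\iota$. It contains the whole $\tau(m,0)$-component of $\cU$, and its $\tau(m-1,1)$-component is $(\Omega-s^2)\C[\Omega]\otimes\tau(m-1,1)$. Take $0\neq v\in\tau(m,0)\subset\mathcal H$, and $x\in\fp$ such that the derivative $\partial_xv$ is non-zero. This derivative is harmonic of degree $2m-1$. It has type $\tau(m-1,1)$, because
\[
\fp\otimes\tau(m,0)=\tau(m,1)\oplus\tau(m-1,1).
\]
In $S(\fp)$, the product $xv$ is a harmonic polynomial plus a non-zero multiple of $\kappa\,\partial_xv$, where $\kappa$ is the quadratic invariant. So, in $\cU$, the $\tau(m-1,1)$-component of $xv$ has degree exactly one in $\Omega$. As it lies in $\Pi_{s+1}$, it equals $(\Omega-s^2)v'$ with $0\neq v'\in\mathcal H$. Hence the submodule generated by $v$ contains the whole $\tau(m-1,1)$-component of $\Pi_{s+1}$. By (e), $\pi_s$ contains $\tau(m-1,1)$ but not $\tau(m,0)$. A map $\Pi_{s+1}\to\pi_s$ therefore kills $v$, is not onto, and is zero.
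\end{proof}

The higher lifts are the relative Lie algebra homology groups
\[
\Theta_i(\sigma)=H_i(\fs,\SO(2);\Pi\otimes\sigma^\vee),\qquad\Theta_i(\pi)=H_i(\fg,K;\Pi\otimes\pi^\vee).
\]
The first vanish for $i>0$, since $\Pi$ is a projective $(\fs,\SO(2))$-module by (a). To describe the second, put
\[
p_s(\pi)=\sum_i\dim\Ext^i_{\fg,K}(A_s,\pi)\,t^i
\]
for odd $s\geq5$. All these polynomials are listed in Proposition \ref{P:ext}.

\begin{thm}\label{T:higher}
Let $\pi$ be irreducible and $i>0$. Then $\Theta_i(\pi)=\delta(s+1)$ if $\pi$ has infinitesimal character $\lambda_s$, with $s\geq5$ odd, and $t^i$ occurs in $p_s(\pi)$, except that $\Theta_1(\pi_s)=0$ for $s=5,7,9$. In all other cases $\Theta_i(\pi)=0$. In particular $\Theta_i(\pi)=0$ for $i>8$, and the only non-zero lifts in degree $8$ are $\Theta_8(E_n)=\delta(2n+12)$.
\end{thm}
\begin{proof}
The weight $j$ space of $\Theta_i(\pi)$ has the dual $\Ext^i(\Pi_j,\pi)$. The module $\cU$ is projective, and $\Ext^*(A_s,\pi)=0$ unless $\pi$ has infinitesimal character $\lambda_s$. By Lemma \ref{L:weights}, we may assume that this holds for one odd $s\geq5$. The lemma then shows that $\Theta_i(\pi)$ has no weights below $s+1$, and that $e$ maps weight $j$ bijectively to weight $j+2$ for $j\geq s+1$. So $\Theta_i(\pi)$ is a sum of $\dim\Ext^i(\Pi_{s+1},\pi)$ copies of $\delta(s+1)$. For $i\geq2$ we have $\Ext^i(\Pi_{s+1},\pi)=\Ext^i(A_s,\pi)$. For $i=1$ there is an exact sequence
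\[
\Hom(\Pi_{s+1},\pi)\to\pi^K\to\Ext^1(A_s,\pi)\to\Ext^1(\Pi_{s+1},\pi)\to0.
\]
By the proof of Theorem \ref{T:main}, the second arrow is non-zero exactly for $\pi=\pi_5,\pi_7,\pi_9$. Finally, the coefficients in Proposition \ref{P:ext} are all $0$ or $1$.
\end{proof}

We turn to continuous representations. Let $\widehat\Pi$ be the unitary completion of $\Pi$, and $\Pi^\infty$ its space of $G(J)$-smooth vectors. For a Harish-Chandra module $W$ of finite length, let $W^\infty$ be its Casselman--Wallach globalization \cite[Chapter 11]{Wa}.

\begin{thm}\label{T:smooth}
Let $W$ be a Harish-Chandra module of finite length for $\SL_2(\R)\times G$. Every homomorphism $\Pi\to W$ extends to a continuous homomorphism $\Pi^\infty\to W^\infty$. Thus Theorem \ref{T:main} also describes the smooth correspondence.
\end{thm}
\begin{proof}
We may assume that the map is onto, so that $W^\vee$ consists of functionals on $\Pi$. Let $\widehat\Pi^{r}$ be the Hilbert space of $C^r$-vectors for $G(J)$, and $\widehat\Pi^{-r}$ its dual. We claim that every $u\in W^\vee$ lies in some $\widehat\Pi^{-r}$.

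By (a), $u$ is a finite sum of functionals, each killed by a non-zero polynomial in $fe$ and supported on one weight space of one copy of some $\delta(a)\otimes\bar\delta(b)$. Assume that $u$ is such a functional. The weight space has an orthonormal basis $v_k=x_{k+c}\otimes y_k$ with $c$ fixed, where $x_k$ and $y_k$ are the standard unit vectors of weights $a+2k$ and $-b-2k$. Put
\[
\xi_k=\sqrt{(k+c+1)(k+c+a)},\qquad\eta_k=\sqrt{(k+1)(k+b)},\qquad \zeta_k=\xi_k\eta_k.
\]
Then
\[
fe\,v_k=\zeta_kv_{k+1}-(\xi_k^2+\eta_{k-1}^2)v_k+\zeta_{k-1}v_{k-1}.
\]
Here $\zeta_k\sim k^2$ and $\xi_k^2+\eta_{k-1}^2=\zeta_k+\zeta_{k-1}+O(1)$. Fix $z\in\C$, and put
\[
u_k=u(v_k),\qquad g_k=u((fe-z)v_k),\qquad d_k=\zeta_{k-1}(u_k-u_{k-1})/k.
\]
We obtain
\[
(k+1)d_{k+1}=kd_k+O(1)u_k+g_k,\qquad u_{k+1}=u_k+O(1/k)d_{k+1}.
\]
So $M_k=|u_k|+|d_k|$ satisfies $M_{k+1}\leq(1+C/k)M_k+C|g_k|$ for a constant $C$. Thus $u_k$ has polynomial growth if $g_k$ does. By induction on the degree of the polynomial that kills $u$, the sequence $u_k$ has polynomial growth. Since an element of $\fe$ acts on $v_k$ by $a+2c+2k$, the claim follows.

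Choose $r$ so that $\widehat\Pi^{-r}$ contains a finite set of generators of $W^\vee$. They are finite under $\SO(2)\times K$ and under the Casimir elements. Their matrix coefficients on $\SL_2(\R)\times G$ therefore satisfy an elliptic equation, first against $\Pi^\infty$ and then, as distributions, against all of $\widehat\Pi^r$. So they are analytic vectors of $\widehat\Pi^{-r}$ for this group, and the closure $\mathcal W$ of $W^\vee$ in $\widehat\Pi^{-r}$ is a Hilbert globalization of $W^\vee$. Transposition gives a continuous homomorphism $\Pi^\infty\to\mathcal W^*$ extending $\Pi\to W$. It maps continuously into the smooth vectors of $\mathcal W^*$, which form $W^\infty$ by the Casselman--Wallach theorem.
\end{proof}

The last result uses tensor products in the way Howe \cite{Ho} did for $\SL_2(\R)\times\mathrm O(p,q)$. Completions are understood in its statement.

\begin{thm}\label{T:unitary}
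If $\sigma$ is irreducible and unitary, then $\Theta(\sigma)$ is zero or irreducible and unitary. Moreover
\[
\widehat\Pi\cong\int^\oplus_{i\R_{>0}}P_s\otimes I(s)\,|ds|\ \oplus\bigoplus_{s=1,3}\delta(s+1)\otimes I(s)\ \oplus\bigoplus_{s=5,7,\ldots}\delta(s+1)\otimes A_s.
\]
\end{thm}
\begin{proof}
By \cite{Re}, if $a>b\geq2$ and $a-b$ is even, then $\delta(a)\otimes\bar\delta(b)$ is the sum of $\int^\oplus_{i\R_{>0}}P_s\,|ds|$ and $\delta(2),\delta(4),\ldots,\delta(a-b)$. By (a), $\widehat\Pi$ is then a direct integral of representations $\sigma\otimes\mathcal M(\sigma)$ for the stated measure, with $\mathcal M(\sigma)$ a non-zero unitary representation of $G$. Since $\Pi$ has countable dimension, for almost every $\sigma$ we get a homomorphism $\Pi\to\sigma\otimes\mathcal M(\sigma)$ with dense image. It factors through $\sigma\otimes\Theta(\sigma)$, which is irreducible by Theorem \ref{T:main}. This proves the decomposition, and the unitarity of the lifts of discrete series. The other unitary $\sigma$ with non-zero lift are the $P_s$ with $s\in i\R\cup(0,1)$, and for these $I(s)$ is unitary \cite{Ko}.
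\end{proof}

\section{The complex pair}\label{S:complex}

We regard Harish-Chandra modules of a complex group as bimodules over its Lie algebra. Their types are the constituents of the adjoint action. The annihilator of $\Pi$ is the Joseph ideal, so the image $\cA$ of $U(\fe)$ in $\End(\Pi)$ is the minimal representation of $E_7(\C)$. We define lifts $\Theta_\C$ as before, using $\cA$ and coinvariants for $\fs\oplus\fs$ or $\fg\oplus\fg$.

If $\lambda-\lambda'$ is integral, let $X(\lambda,\lambda')$ be the irreducible $\fg$-bimodule with Langlands parameter $(\lambda,\lambda')$. It is the constituent of a principal series that contains the lowest type, whose extremal weight is $\lambda-\lambda'$. Each of its types has $\lambda-\lambda'$ as a weight. Similarly, the irreducible modules of $\PGL_2(\C)$ are
\[
\sigma(s,s')=\sigma(-s,-s'),\qquad s-s'=2k,\quad k=0,1,2,\ldots.
\]
Here $\Omega$ acts on the two sides by $s^2$ and $s'^2$, and the lowest type is $V_{2k}$.

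Let $\fh=\fg\oplus E_1$ be the Lie algebra of type $E_6$, and $\cA_6$ the quotient of $U(\fh)$ by its Joseph ideal. This is the minimal representation of $E_6(\C)$, and it is unitarizable \cite{To}. The involution of $\fh$ that fixes $\fg$ splits it into two non-zero $\fg$-bimodules $\cA_6^\pm$.

\begin{thm}\label{T:complex}
The lift $\Theta_\C(\sigma(s,s'))$ has finite length, and its maximal semisimple quotient is $X(\lambda_s,\lambda_{s'})$, with one exception. For $\sigma(5,5)=\End(V_4)$ that quotient is $\cA_6^+\oplus\cA_6^-$, and both summands are irreducible. Conversely, if $\pi$ is irreducible, then $\Theta_\C(\pi)$ is zero or has finite length and a unique irreducible quotient.
\end{thm}
\begin{proof}
Put $\cA(E_j)=\Hom_\fg(E_j,\cA)$ and $\cA(V_{2k})=\Hom_\fs(V_{2k},\cA)$. Let $\sigma=\sigma(s,s')$ with $s-s'=2k\geq0$. The see-saw identity and Proposition \ref{P:E} give
\begin{equation}\label{E:seesaw}
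\Hom_\fg(\Theta_\C(\sigma),E_j)\cong\Hom_{\fs\oplus\fs}(\cA(E_j),\sigma)\cong\Hom_\fs(S^j(V_2),\sigma).
\end{equation}
Since $S^j(V_2)=V_{2j}\oplus V_{2j-4}\oplus\cdots$, the lift contains $E_k$ once and contains no $E_j$ with $j<k$. It is a quotient of $\cA(V_{2k})$, so it is finitely generated by Proposition \ref{P:V}. By (c) it has infinitesimal character $(\lambda_s,\lambda_{s'})$. Hence it has finite length.

Suppose $k>0$. By Proposition \ref{P:V}, $\Theta_\C(\sigma)$ is generated by its single copy of $E_k$. So it has a unique irreducible quotient, which contains $E_k$. This quotient is $X(\lambda_s,w\lambda_{s'})$ for a Weyl group element $w$ such that $\lambda_s-w\lambda_{s'}$ is a weight of $E_k$. If $s\notin\mathbb Q$, integrality forces $w\epsilon_1=\epsilon_1$. The weight then has first coordinate $k$ and length at most $k$. So it is $k\epsilon_1$, and $w\lambda_{s'}=\lambda_{s'}$.

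To reach all $s$, recall that an irreducible module containing $E_k$ is determined by the action of $U(\fg\oplus\fg)^\fg$ on the multiplicity space of $E_k$. For our quotient this action is the character by which the algebra acts on the line \eqref{E:seesaw}, with $j=k$. The functor $\Hom_{\fs\oplus\fs}(\cA(E_k),-)$ is exact, so we may replace $\sigma$ there by the principal series with the same parameter, whose other types are larger than $V_{2k}$. Thus, for fixed $k$, the character is polynomial in $s$. So is the character attached to the lowest type of $X(\lambda_s,\lambda_{s-2k})$. They agree for $s\notin\mathbb Q$, hence for all $s$.

Suppose $k=0$. Then $\Theta_\C(\sigma)$ is a quotient of
\[
\cB_s=\cA^\fs/(\Omega-s^2)\cA^\fs.
\]
By Propositions \ref{P:E} and \ref{P:V}, $\cB_s$ contains $E_0$ and $E_1$ once each and is generated by them. So a semisimple quotient of $\cB_s$ has at most two summands, each containing $E_0$ or $E_1$. If $s^2\neq25$, then $E_0$ alone generates $\cB_s$, by Proposition \ref{P:five}. The unique irreducible quotient of the lift is then the spherical module $X(\lambda_s,\lambda_s)$. If $s=5$, the same proposition makes $\cA_6^+\oplus\cA_6^-$ a quotient of $\cB_5$. It is semisimple by unitarity, so it is the maximal semisimple quotient, and its summands are irreducible. By \eqref{E:seesaw}, $\Theta_\C(\End(V_4))$ contains both $E_0$ and $E_1$. The kernel of $\cB_5\to\Theta_\C(\End(V_4))$ therefore contains neither, and maps to zero in $\cA_6$. This proves the assertions about $\sigma$.

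Now let $\Theta_\C(\pi)\neq0$. Then $\pi$ is a quotient of some $\cA(V_{2k})$, so it contains some $E_j$. Hence $\Theta_\C(\pi)$ is a quotient of $\cA(E_j)$. It is finitely generated and has an infinitesimal character, so it has finite length. By the first part,
\[
\Hom(\Theta_\C(\pi),\sigma)\cong\Hom(\Theta_\C(\sigma),\pi)
\]
has dimension at most one. Suppose it is non-zero for $\sigma=\sigma(s,s')$. Then $\pi$ determines $s^2$ and $s'^2$. If $\pi\neq\cA_6^-$, it also determines $|s-s'|/2$, the least $j$ with $E_j\subset\pi$. These data determine $\sigma$. If $\pi=\cA_6^-$, the only candidate besides $\sigma(5,5)$ is $\sigma(5,-5)$, whose lift does not contain $E_1$.
\end{proof}

\section{Computing extensions}\label{S:ext}

Here we compute the polynomials $p_s(\pi)$ of Theorem \ref{T:higher}. We first recall the classification of irreducible $(\fg,K)$-modules and the translation principle, from \cite[Chapters 6--8]{V1} and \cite{V2}.

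Let $\lambda$ be dominant, regular and integral. There are fifteen irreducible modules with this infinitesimal character. Three are the discrete series $D_0$, $D_1$, $D_2$, whose chambers have the noncompact simple roots $\{\alpha_4\}$, $\{\alpha_3,\alpha_4\}$, $\{\alpha_3\}$. The others are indexed by the twelve positive short roots $\beta$, which we write in terms of $\alpha_1,\ldots,\alpha_4$. Choose $w$ with $w\beta=\epsilon_1$, and write $w\lambda=\nu\epsilon_1+\mu$ with $\mu\perp\epsilon_1$. Let $I_\beta$ be the principal series induced from the exponent $\nu\epsilon_1$ and the representation of $\Spin(7)$ with infinitesimal character $\mu$. Let $X_\beta$ be its Langlands quotient. The module $X_{1232}$ is finite-dimensional. Put $\ell(D_j)=0$, and let $\ell(X_\beta)$ be the height of $\beta$.

Draw an arrow $X_\beta\to X_{\beta+\alpha_i}$ whenever $\beta+\alpha_i$ is a short root, and an arrow $D_j\to X_{\alpha_i}$ whenever $\alpha_i$ is noncompact for $D_j$. Label both by $i$. Let $a(Y)$ be the set of labels of the arrows leaving $Y$. It is the complement of the $\tau$-invariant.

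Let $\psi_i$ be the translation functor from $\lambda$ to $\rho-\varpi_i$, and $\phi_i$ its two-sided adjoint. Then $\psi_iY\neq0$ if and only if $i\in a(Y)$, and the non-zero $\psi_iY$ list the irreducible modules at $\rho-\varpi_i$ without repetition. The functor $\psi_i$ sends $D_j$ to a tempered module or zero, and $I_\beta$ to the module given by the same recipe at $\rho-\varpi_i$. If $Y\to Y'$ has label $i$, then $\phi_i\psi_iY$ has a filtration with layers $Y$, $U_iY$, $Y$, where
\[
U_iY=Y'\oplus\bigoplus_{\ell(Z)<\ell(Y),\ i\notin a(Z)}Z^{\oplus\dim\Ext^1(Y,Z)}.
\]
The multiplicity of $Z$ here is one if there is an arrow $Z\to Y$. Otherwise it is zero, unless $\ell(Y)-\ell(Z)$ is odd and $a(Z)\subseteq a(Y)$.

The weight $\lambda_s$ is dominant and regular for odd $s\geq11$. With $w_i$ the simple reflections, we have
\begin{equation}\label{E:walls}
w_4\lambda_9=\rho-\varpi_4,\qquad w_3w_4\lambda_7=\rho-\varpi_3,\qquad w_2w_3w_4\lambda_5=\rho-\varpi_2.
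\end{equation}
So the following table covers every irreducible module with infinitesimal character $\lambda_s$, for odd $s\geq5$. A blank means that $\psi_iY=0$.

\begin{prop}\label{P:ext}
The polynomials $p_s$ are as follows.
\[
\begin{array}{c|c|c|c|c|c}
Y&a(Y)&p_s(Y),\ s\geq11&p_9(\psi_4Y)&p_7(\psi_3Y)&p_5(\psi_2Y)\\ \hline
D_0&4&1&1&&\\
D_1&3,4&0&t&t&\\
D_2&3&0&&t^2&\\
X_{0001}&3&t&&1&\\
X_{0010}&2,4&0&t^2&&t+t^2\\
X_{0011}&2&t^2&&&1+t^3\\
X_{0110}&1,4&0&t^3&&\\
X_{0111}&1,3&t^3&&t^3&\\
X_{1110}&4&0&t^4&&\\
X_{1111}&3&t^4&&t^4&\\
X_{0121}&1&t^4&&&\\
X_{1121}&2&t^3+t^5&&&t+t^4\\
X_{1221}&3&t^2+t^6&&t&\\
X_{1231}&4&t+t^7&t&&\\
X_{1232}&\emptyset&t^8&&&
\end{array}
\]
\end{prop}
\begin{proof}
Write $p(X,Y)=\sum_i\dim\Ext^i(X,Y)t^i$. This is symmetric on irreducible modules, since they are all self-dual. We use three standard facts.
\begin{enumerate}[(i)]
\item $p(D_j,D_j)=1$ and $p(D_j,D_k)=0$ for $j\neq k$. This is Schmid's computation of the $\mathfrak n$-cohomology of discrete series \cite{Sc}, combined with Frobenius reciprocity for cohomological induction \cite[Chapter V]{KV}. Also $p(D_j,X_{1232})=t^8$, by \cite[II.5]{BW}.
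\item If $I$ is a principal series with $\nu>0$ and $T$ is tempered, then $p(I,T)=0$. Indeed, $\Ext^*(T^\vee,I^\vee)$ is computed from the real $\mathfrak n$-homology of $T^\vee$ at a negative normalized exponent, and this vanishes in all degrees \cite{HS}.
\item The kernels of $I_{0001}\to X_{0001}$ and $I_{0010}\to X_{0010}$ are $D_0\oplus D_1$ and $D_1\oplus D_2$, by Schmid's character identities \cite[Chapter 8]{V1}.
\end{enumerate}

\emph{The case $s\geq11$.} The lowest $K$-type $\tau((s-3)/2,0)$ of $A_s$ is that of $D_0$, so $A_s=D_0$. Put $p(Y)=p(D_0,Y)$. Facts (i)--(iii) give the first five entries and the last one.

The column $a(Y)$ shows that a summand $Z$ of $U_iY$ not joined to $Y$ by an arrow can occur only for $(Z,Y)=(D_0,X_{0010})$ or $(D_2,X_{0111})$. The first is excluded by $p(X_{0010})=0$. Hence $U_iY$ is the sum of the neighbours $Z$ of $Y$ with $i\notin a(Z)$, apart from possible copies of $D_2$ in $U_1X_{0111}$. These copies will play no role, as $p(D_2)=0$.

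Let $i\in a(Y)$ with $i\neq4$. Since $\psi_iD_0=0$, we have $p(\phi_i\psi_iY)=0$. So the kernel $N$ of $\phi_i\psi_iY\to Y$ has $p(N)=t\,p(Y)$. If $p(Y)$ is an even or an odd polynomial, the sequence $0\to Y\to N\to U_iY\to0$ then gives
\[
p(U_iY)=(t+t^{-1})\,p(Y).
\]
The other entries follow by applying this in turn to
\begin{align*}
U_2X_{0010}&=X_{0110}+D_1+D_2,&U_1X_{0110}&=X_{1110}+X_{0010},\\
U_3X_{0001}&=X_{0011}+D_0,&U_2X_{0011}&=X_{0111}+X_{0001},\\
U_3X_{0111}&=X_{0121}+X_{0011}+X_{0110},&U_1X_{0111}&\equiv X_{1111}+X_{0011}\bmod D_2,\\
U_3X_{1111}&=X_{1121}+X_{1110},&U_2X_{1121}&=X_{1221}+X_{1111}+X_{0121},\\
U_3X_{1221}&=X_{1231}+X_{1121}.
\end{align*}

For the singular cases we make two observations. First, the three Weyl group elements in \eqref{E:walls} send $\epsilon_1$ to $1231$, $1221$, $1121$. Hence
\[
\pi_9=\psi_4X_{1231},\qquad\pi_7=\psi_3X_{1221},\qquad\pi_5=\psi_2X_{1121}.
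\]
Second, if $s=5,7,9$ and $C\neq\pi_s$ is irreducible with $\Ext^1(\pi_s,C)\neq0$, then $C=A_s$. Indeed, a non-split extension is generated by its spherical line, so it is a quotient of $I(s)$.

\emph{The case $s=9$.} Put $C_9=\psi_4D_0$, so that $p(C_9,\psi_4Y)=p(\phi_4\psi_4Y)$. If $p(Y)=0$ this equals $p(U_4Y)$. For $Y=D_1$, $X_{0010}$, $X_{0110}$, $X_{1110}$, the module $U_4Y$ is $X_{0001}$, $X_{0011}+D_2$, $X_{0111}$, $X_{1111}$, which gives four entries. For $Y=D_0$ the layers contribute $1$, $t$, $1$. So $p(C_9,C_9)$ has degree at most one and takes the value $1$ at $t=-1$. Its constant term is $1$, hence it equals $1$. For $Y=X_{1231}$, no layer contains $D_0$, so $\Ext^1(D_0,Y)\neq0$ injects into $\Ext^1(C_9,\pi_9)$. Thus $C_9=A_9$. Now (ii), applied to $I(9)$, gives $p(A_9,\pi_9)=t\,p(A_9,A_9)=t$.

\emph{The case $s=7$.} Put $C_7=\psi_3X_{0001}$. The layers of $\phi_4\psi_4D_0$ show that $C_7=\psi_3\phi_4C_9$. If $3\in a(Y)$ and $Y\neq D_1$, then $\psi_4Y=0$, so
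\[
p(C_7,\psi_3Y)=p(C_9,\psi_4\phi_3\psi_3Y)=p(C_9,\psi_4U_3Y).
\]
Together with $U_3D_2=X_{0010}$ and the list above, this gives all entries but the one for $D_1$. By (iii), $\psi_3D_1$ is the kernel of $\psi_3I_{0001}\to C_7$. So (ii) gives $p(C_7,\psi_3D_1)=t\,p(\psi_3D_1,\psi_3D_1)$. The last factor is $1$, by the argument used for $p(C_9,C_9)$. Since $p(C_7,\pi_7)=t$, we have $C_7=A_7$.

\emph{The case $s=5$.} Put $C_5=\psi_2X_{0011}=\psi_2\phi_3C_7$. If $2\in a(Y)$ then $\psi_3Y=0$, so $p(C_5,\psi_2Y)=p(C_7,\psi_3U_2Y)$. This gives the last column. Since $t$ occurs in $p(C_5,\pi_5)$, we have $C_5=A_5$.
\end{proof}

\section{Computing lifts of types}\label{S:types}

It remains to prove the three propositions used for the complex pair. The graded algebra $R=\mathrm{gr}\,\cA$ is the coordinate ring of the closure $\cO$ of the minimal nilpotent orbit in $\fe\cong\fe^*$; see \cite{GaS2}. We use two descriptions of $\fe$. The first is
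\[
\fe=\fg\oplus(\fs\otimes J_\C)=\fg\oplus\fs\oplus(V_2\otimes E_1).
\]
For the second, let $\fs_1\oplus\fs_2$ be the centralizer of $\fk$. Here $\fs_2$ is a root $\mathfrak{sl}_2$, with centralizer
\[
\mathfrak{so}(12)=\Lambda^2(\C^9\oplus\C^3)=\fk\oplus(\C^9\otimes\C^3)\oplus\fs_1.
\]
The cone $\cO$ contains $v\wedge v'$ whenever $v$ and $v'$ span a totally isotropic plane. Let $u_+$ and $u_-$ be highest and lowest weight vectors in $\C^9$, with $(u_+,u_-)=1$.

\begin{lemma}\label{L:inv}
$R^K=S(\fs_1\oplus\fs_2)$, and hence $\cA^K=U(\fs_1\oplus\fs_2)$.
\end{lemma}
\begin{proof}
Let $(e',h',f')$ be a standard basis of $\fs_2$. The eigenspace $\fe(1)$ of $\ad h'$ is a half-spin module of $\mathfrak{so}(12)$, and restricts to $\fs_1\oplus\fk$ as $\C^2\otimes\fp$. By the Bruhat decomposition, the subset of $\cO$ where the linear function $e'$ is non-zero is isomorphic to $\C^\times\times\fe(1)\times\C$, through
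\[
(c,y,z)\mapsto c\exp(\ad(y+ze'))f'.
\]
The $\fs_2$-component of this point is $c(f'+zh'+(Q(y)-z^2)e')$, where $Q$ is the Freudenthal quartic. The $\fs_1$-component is $c\,\mu(y)$, where $\mu$ is the moment map. Up to constants, the three coordinates of $\mu$ are the inner products of the two spinors that make up $y$, so they are $\SO(\fp)$-invariant. The quartic $Q$ is not, because its stabilizer in $\mathfrak{sp}(\fe(1))$ is $\mathfrak{so}(12)$. Since $\SO(\fp)$ is connected, $Q$ is not algebraic over $\C[\mu]$. By (d), the Hilbert series of $\C[\fe(1)]^K$ is
\[
(1-t^2)^{-2}\sum_{m,n\geq0}t^{2(2m+n)}=(1-t^2)^{-3}(1-t^4)^{-1}.
\]
So $\mu$ and $Q$ generate this ring freely. It follows that $S(\fs_1\oplus\fs_2)\to R^K$ becomes an isomorphism when $e'$ is inverted. The same holds for $f'$. As $e'$ and $f'$ are coprime in $S(\fs_1\oplus\fs_2)$ and $R$ is a domain, the lemma follows.
\end{proof}

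\begin{prop}\label{P:E}
$\cA(E_k)\cong U(\fs\oplus\fs)\otimes_{U(\fs)}S^k(V_2)$. Its associated graded module is $S(\fs)\otimes S^k(V_2)$, with the generators in degree $k$.
\end{prop}
\begin{proof}
Put $R(k)=\Hom_\fg(E_k,R)$. By the Cartan--Helgason theorem, the $E_k$ are exactly the irreducible finite-dimensional $\fg$-modules with a $K$-fixed vector, and that vector is unique up to a scalar. So $R^K=\bigoplus_kR(k)$ as graded $S(\fs)$-modules. By Lemma \ref{L:inv}, each $R(k)$ is free, and
\begin{equation}\label{E:generators}
\bigoplus_kR(k)/\fs R(k)\cong S(V_2).
\end{equation}
The module $R(k)$ vanishes in degrees below $k$, since every weight of $\fg$ on $\fe$ has first coordinate at most $1$.

Let $x\in E_1$ be a highest weight vector. The space $V_2\otimes x$ equals $u_+\wedge\C^3$, since both consist of the $\fk$-highest weight vectors of weight $\epsilon_1$. For any $v\in\C^3$, choose $v'\in\C^9$ orthogonal to $u_\pm$ with $v+v'$ isotropic. Evaluation at the points $u_-\wedge(v+v')\in\cO$ shows that $S(V_2\otimes x)$ injects into $R$. Thus $S^k(V_2)$ embeds in the degree $k$ part of $R(k)/\fs R(k)$. By \eqref{E:generators}, there are no further generators. Hence $R(k)=S(\fs)\otimes S^k(V_2)$. An $\fs$-equivariant lift of the generators to $\cA(E_k)$ gives a map from the induced module that is an isomorphism on associated graded modules.
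\end{proof}

\begin{prop}\label{P:V}
If $k>0$, then $\cA(V_{2k})$ is generated as a left $U(\fg)$-module by a finite sum of types $E_j$ with $j\leq k$. The module $\cA(V_0)=\cA^\fs$ is generated by a finite sum of types $E_0$ and $E_1$.
\end{prop}
\begin{proof}
By the graded Nakayama lemma, it suffices to bound the types of $R/\fg R$. This is the ring of the scheme-theoretic intersection of $\cO$ with $\fs\otimes J_\C$. Let $T$ be the trace of $J_\C$, and $L_x$ the Jordan multiplication by $x$. The bracket and the invariant form are
\[
[a\otimes x,b\otimes y]=[a,b]\otimes xy+2\tr(ab)[L_x,L_y],\qquad(a\otimes x,b\otimes y)=\tr(ab)T(xy).
\]
Every $X\in\cO$ satisfies the quadratic equations $[X,[X,Y]]=-2(X,Y)X$, for all $Y\in\fe$. Let $a_1,a_2,a_3$ be the Pauli matrices, so that $\tr(a_ia_j)=2\delta_{ij}$ and $[a_l,[a_i,a_j]]=4(\delta_{il}a_j-\delta_{jl}a_i)$. Take $X=\sum a_i\otimes x_i$ and $Y=a_j\otimes y$. The coefficient of $a_i$ gives
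\begin{equation}\label{E:quadrics}
2x_j(x_iy)-(x_ix_j)y-T(x_jy)x_i=\delta_{ij}\sum_lx_l(x_ly).
\end{equation}
For $y=1$, the $\fg$-components give $[L_{x_i},L_{x_j}]=0$ for all $i,j$. Skew-symmetrizing \eqref{E:quadrics} then gives $T(x_jy)x_i=T(x_iy)x_j$. These are the $2\times2$ minors of $X$. So $R/\fg R$ is a quotient of the Segre ring $\bigoplus_dS^d(V_2)\otimes S^d(J_\C)$, in which we may write $x_i=c_ix$. With $q=\sum c_i^2$, equation \eqref{E:quadrics} becomes
\[
c_ic_jN(x)=\delta_{ij}\,q\,L_x^2,\qquad N(x)y=2x(xy)-x^2y-T(xy)x=-x^\#\times y.
\]
Here $x^\#$ is the adjoint of $x$, and $\times$ is its polarization. The entries of $N(x)$ and the coordinates of $x^\#$ span the same subspace $\mathcal N\cong E_0\oplus E_1$ of $S^2(J_\C)$.

The equations with $i\neq j$, and $\fs$-equivariance, kill $V_4\otimes\mathcal N$. The sum of the equations with $i=j$ is $qN(x)=3qL_x^2$. The entries of $N(x)$ and $L_x^2$ together span $S^2(J_\C)$, since they yield the coordinates of $x^2=L_x^2(1)$, and then those of $T(xy)x$. Hence, in $R/\fg R$, the image of $q\otimes S^2(J_\C)$ equals that of $q\otimes\mathcal N$.

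For $d\geq3$ we have $S^d(V_2)=V_4\cdot S^{d-2}(V_2)$. So in these degrees all multiples of $\mathcal N$ vanish, and then so do all multiples of $q$. Finally, $S(J_\C)/(\mathcal N)$ is the ring of the cone of rank one elements. Its degree $d$ part is the $d$-th Cartan power of the $27$-dimensional representation of $E_6$, which restricts to $E_0\oplus\cdots\oplus E_d$. Thus $R/\fg R$ is a quotient of
\[
\bigl(V_0\otimes(E_0\oplus E_1)\bigr)\oplus\bigoplus_{d\geq0}V_{2d}\otimes(E_0\oplus\cdots\oplus E_d).\qedhere
\]
\end{proof}

The extra generator $E_1$ accounts for the exceptional fibre. We locate that fibre with the help of the real correspondence.

\begin{prop}\label{P:five}
If $s^2\neq25$, the map $U(\fg)\to\cB_s$ is onto. There is a surjection of algebras $\cB_5\to\cA_6$ that is the identity on $\fg$.
\end{prop}
\begin{proof}
By Theorem \ref{T:main}, $\cB_5$ acts on $\Theta(V_4)=\pi_5=\bigoplus_n\tau(0,n)$. By Proposition \ref{P:V}, the algebra $\cA^\fs$ is generated by $\fg$ and $(\cA^\fs)^K$. By Lemma \ref{L:inv}, the latter is generated by $\Omega$ and the Casimir elements of $\fs_1$ and $\fs_2$. By (a), these two act on $\tau(0,n)$ by $(n+7)^2$ and $(n+3)^2$. So the image of $\cB_5$ in $\End(\pi_5)$ is generated by $\fg$ and the operator $D$ that acts on $\tau(0,n)$ by $n$.

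Let $H\supset G$ be the hermitian real form of $E_6$, and $\Pi_H$ its holomorphic minimal representation. The types of $\Pi_H$ are the Cartan powers of a half-spin representation of $\Spin(10)$, and they restrict to the $\tau(0,n)$. As a $\fg$-module, $\Pi_H$ is unitary and admissible. Its spherical summand is non-trivial, since $\fp$ does not kill the lowest weight vector, and it does not contain $\tau(1,0)$. By (e) this summand is $\pi_5$, so $\Pi_H=\pi_5$. Now $\fh$ is generated by $\fg$ and the center of the maximal compact subalgebra, and a generator of this center acts as $D$ plus a constant. Hence $U(\fh)$ and $\cB_5$ have the same image in $\End(\pi_5)$, namely $\cA_6$. In particular $U(\fg)\to\cB_5$ is not onto, because $U(\fg)$ maps into $\cA_6^+$.

By Proposition \ref{P:E}, we have $(\cA^\fs)^\fg=\C[\Omega]$ and
\[
\Hom_\fg(E_1,\cA^\fs)=(U(\fs)\otimes V_2)^\fs=\C[\Omega]\,\omega,
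\]
where $\Omega^j\omega$ has degree exactly $2j+2$. Consider the map $E_1\to S^4(\fg)$ that sends a traceless $x\in J_\C$ to the polynomial $Y\mapsto\tr_{J_\C}(L_xY^4)$. We claim that its composite with $S(\fg)\to R$ is non-zero. Take isotropic $v_\pm\in\C^3$ with $(v_+,v_-)=-1$. The point $(u_++v_+)\wedge(u_-+v_-)$ of $\cO$ projects to $Y=u_+\wedge u_-$ in $\fg$. Up to a scalar, $Y$ acts on each weight vector by the first coordinate of its weight. So the traces of $Y^4$ on the three off-diagonal Peirce spaces are proportional to $2,\frac12,\frac12$. A traceless diagonal $x$ acts on these spaces by $-\frac12$ times its three entries. Since the three traces are not all equal, the claim follows.

Symmetrizing, we find a non-zero polynomial $g$ of degree at most one such that $g(\Omega)\omega(E_1)$ lies in the image of $U(\fg)$. By Proposition \ref{P:V}, $U(\fg)\to\cB_s$ is onto whenever $g(s^2)\neq0$. It is not onto for $s=5$, so $25$ is the only root of $g$.
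\end{proof}

\begin{thebibliography}{GaS2}

\bibitem[APS]{APS} J. Adams, D. Prasad and G. Savin, \emph{Euler--Poincar\'e characteristic for the oscillator representation}, in Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[BS]{BS} Y. Bao and B. Sun, \emph{Coincidence of algebraic and smooth theta correspondences}, Represent. Theory 21 (2017).

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[FL]{FL} J. Frahm and Q. Labriet, \emph{Exceptional theta correspondences via Plancherel formulas for rank one symmetric spaces}, arXiv:2603.11401.

\bibitem[GaS]{GaS} W. T. Gan and G. Savin, \emph{Howe duality and dichotomy for exceptional theta correspondences}, Invent. Math. 232 (2023).

\bibitem[GaS2]{GaS2} W. T. Gan and G. Savin, \emph{Uniqueness of Joseph ideal}, Math. Res. Lett. 11 (2004).

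\bibitem[GrS]{GrS} B. Gross and G. Savin, \emph{Motives with Galois group of type $G_2$: an exceptional theta-correspondence}, Compositio Math. 114 (1998).

\bibitem[HS]{HS} H. Hecht and W. Schmid, \emph{Characters, asymptotics and $\mathfrak n$-homology of Harish-Chandra modules}, Acta Math. 151 (1983).

\bibitem[Ho]{Ho} R. Howe, \emph{On some results of Strichartz and of Rallis and Schiffman}, J. Funct. Anal. 32 (1979).

\bibitem[Jo]{Jo} K. D. Johnson, \emph{Composition series and intertwining operators for the spherical principal series II}, Trans. Amer. Math. Soc. 215 (1976).

\bibitem[KS]{KS} E. Karasiewicz and G. Savin, \emph{The dual pair $\mathrm{Aut}(C)\times F_4$ ($p$-adic case)}, arXiv:2312.02853.

\bibitem[KV]{KV} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem[Ko]{Ko} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. 75 (1969).

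\bibitem[Li]{Li} J.-S. Li, \emph{The correspondences of infinitesimal characters for reductive dual pairs in simple Lie groups}, Duke Math. J. 97 (1999).

\bibitem[LS]{LS} H. Y. Loke and G. Savin, \emph{A finiteness result for split exceptional dual pairs}, arXiv:2610.38222.

\bibitem[Re]{Re} J. Repka, \emph{Tensor products of unitary representations of $\SL_2(\R)$}, Amer. J. Math. 100 (1978).

\bibitem[S1]{S1} G. Savin, \emph{Howe duality for the dual pair $\SL_2(\R)\times F_{4,1}$: a ping pong of $K$-types}, Pacific J. Math. 342 (2026), no. 2; arXiv:2508.12534.

\bibitem[S2]{S2} G. Savin, \emph{The split exceptional theta correspondence for $\PGL_2\times F_4$}, arXiv:2611.36739.

\bibitem[Sc]{Sc} W. Schmid, \emph{$L^2$-cohomology and the discrete series}, Ann. of Math. 103 (1976).

\bibitem[Sh]{Sh} Y. Shan, \emph{The global exceptional theta correspondence for the dual pair $F_4\times\PGL_2$}, arXiv:2501.19101.

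\bibitem[To]{To} P. Torasso, \emph{M\'ethode des orbites de Kirillov--Duflo et repr\'esentations minimales des groupes simples sur un corps local de caract\'eristique nulle}, Duke Math. J. 90 (1997).

\bibitem[V1]{V1} D. Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[V2]{V2} D. Vogan, \emph{Irreducible characters of semisimple Lie groups III}, Invent. Math. 71 (1983).

\bibitem[Wa]{Wa} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
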